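\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{defn}{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\Edit}{\operatorname{Edit}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\nz}{\operatorname{nz}}
\newcommand{\mis}{\operatorname{mis}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sa}{\mathtt{a}}
\newcommand{\sbb}{\mathtt{b}}
\newcommand{\su}{\mathtt{u}}
\newcommand{\st}{\mathtt{t}}
\newcommand{\Patrascu}{P\u{a}tra\c{s}cu}

\title{Tight Cell-Probe Bounds for Online Edit Distance and\\ Longest Common Subsequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

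\begin{document}
\maketitle

\begin{abstract}
We determine the cell-probe complexity of edit distance and longest common subsequence (LCS) in a stream, for polynomial alphabets and the standard word size. A string of length $n$ is fixed, and after every new $\delta$-bit symbol it must be compared with the end of the stream. The best previous lower bound, due to Clifford, Jalsenius and Sach, is $\Omega(\sqrt{\log n}/(\log\log n)^{3/2})$ probes per symbol for word size $w=1$. No super-constant bound was known for $w=\Theta(\log n)$.
\begin{itemize}
\item For polynomial alphabets we prove that both problems need $\Omega(\log^2 n/(w+\log n))$ amortised probes. The known $O((\log^2 n)/w)$ algorithm for edit distance is therefore optimal once $w=\Omega(\log n)$.
\item For every alphabet, from binary to polynomial size, and every $w\geq1$, we prove a lower bound of $\Omega\big(\delta\log n/((w+\log\log n)\log\log n)\big)$. For binary strings in the bit-probe model this is $\Omega(\log n/(\log\log n)^2)$.
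\item We give an $O(1+(\log^2 n)/w)$ algorithm for LCS, which answers a question of the same authors. In particular, for polynomial alphabets and $w=\Theta(\log n)$, both problems have complexity $\Theta(\log n)$.
\end{itemize}
\end{abstract}

\section{Introduction}

Pattern matching in a stream is one of the few settings in which unconditional time lower bounds can be proved for string problems. For Hamming distance and convolution the cell-probe complexity is known at the standard word size~\cite{CJ11,CJS13}. For edit distance and LCS it has remained open. One reason is that consecutive outputs differ by at most one, so they say very little about the input.

We study the two problems as posed by Clifford, Jalsenius and Sach~\cite{CJS15}. Write $[q]=\{0,\dots,q-1\}$ and $\delta=\lfloor\log_2q\rfloor$, and let $w$ be the number of bits in a cell. Let $S(k)$ be the last $k$ symbols of the stream. We write $\Edit(X,X')$ for the least number of insertions, deletions and substitutions that turn $X$ into $X'$, and $\LCS(X,X')$ for the length of a longest common subsequence.

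\begin{problem}[\textbf{Online edit distance and LCS}]
A string $F\in[q]^n$ is fixed, and symbols of $[q]$ are appended to a stream one by one. After each symbol, and before seeing the next, we must report $\min_k\Edit(F,S(k))$ in the \emph{edit distance problem} and $\LCS(F,S(n))$ in the \emph{LCS problem}.
\end{problem}

For $w=1$ and $q\geq4$, both problems are shown in~\cite{CJS15} to need $\Omega(\sqrt{\log n}/(\log\log n)^{3/2})$ amortised probes. The same paper solves the edit distance problem over polynomial alphabets with $O((\log^2n)/w)$ amortised probes, and leaves open whether LCS has a comparable algorithm.

\paragraph{Lower bounds}
Our first result matches that upper bound.

\begin{thm}\label{thm:large}
Fix $\epsilon>0$ and let $q\geq n^{\epsilon}$. For every word size $w$, any randomised algorithm for the edit distance problem or for the LCS problem has expected amortised cell-probe cost
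\[
\Omega\left(\frac{\log^2n}{w+\log n}\right).
\]
\end{thm}

Our second result covers small alphabets and small cells.

\begin{thm}\label{thm:all}
Let $2\leq q\leq n^{O(1)}$. For every word size $w$, any randomised algorithm for the edit distance problem or for the LCS problem has expected amortised cell-probe cost
\[
\Omega\left(\frac{\delta\log n}{(w+\log\log n)\log\log n}\right).
\]
\end{thm}

Both theorems hold even if the algorithm reports only the difference between consecutive outputs. In the setting of~\cite{CJS15}, where $w=1$ and $q$ is constant, Theorem~\ref{thm:all} gives $\Omega(\log n/(\log\log n)^2)$. This exceeds the square of the earlier bound and needs two letters rather than four.

\paragraph{Upper bound}
Our last result shows that Theorem~\ref{thm:large} is tight for LCS too.

\begin{thm}\label{thm:upper}
Let $q\leq n^{O(1)}$. For every word size $w$, the LCS problem has a deterministic algorithm with amortised cell-probe cost
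\[
O\left(1+\frac{\log^2n}{w}\right).
\]
\end{thm}

Thus for $q=n^{\Theta(1)}$ both problems have complexity $\Theta((\log^2n)/w)$ from $w=\Theta(\log n)$ up to $w=\Theta(\log^2n)$, where the cost becomes constant. Two gaps remain. For polynomial alphabets and $w=o(\log n)$, the upper and lower bounds differ by a factor of up to $O((\log\log n)^2)$. For constant alphabets we do not improve the upper bound, so the bit-probe complexity lies between $\Omega(\log n/(\log\log n)^2)$ and $O(\log^2n)$.

\subsection{Prior work}

\Patrascu{} and Demaine~\cite{PD06} introduced the information transfer method to prove logarithmic bounds for partial sums and dynamic connectivity. It was brought to streams by Clifford and Jalsenius~\cite{CJ11} for convolution, and by Clifford, Jalsenius and Sach~\cite{CJS13} for Hamming distance. The paper~\cite{CJS15} extended it to small cells and to the two problems studied here. We know of no later improvement to its bounds for these problems.

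For other dynamic problems with one-bit answers, bounds of $\Omega((\log n/\log\log n)^2)$ were proved in the bit-probe model by \Patrascu{} and Tarni\c{t}\u{a}~\cite{PT07}, and recently in the cell-probe model by Ko~\cite{Ko26a,Ko26b}. Theorem~\ref{thm:all} reaches this order for $w=1$ and polynomial alphabets. For $w=\Theta(\log n)$, the upper bounds rule it out for our problems.

\subsection{The cell-probe model}

Memory is an array of $w$-bit cells, and nothing else is kept from one arrival to the next. An arrival costs one \emph{probe} for each distinct cell that it reads or writes. Computation is free. In both the lower and the upper bounds the algorithm may depend on $F$. The lower bounds also allow it to know how many symbols have arrived.

Randomised algorithms are always correct. Such an algorithm has expected amortised cost $\tau$ if, for every $F$, every stream and every $t$, it makes at most $\tau t$ probes in expectation during the first $t$ arrivals. We make the usual assumption that an address has $O(w+\log n)$ bits. Theorem~\ref{thm:all} does not use this assumption.

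\subsection{Technical contributions}

\paragraph{New lower bounds}
A run of $\ell$ output differences has only $O(\ell)$ bits of entropy. Applied directly, information transfer therefore gives nothing for $w\geq\log n$. For Theorem~\ref{thm:large} we store polynomially many counters in the dynamic programming table. Each counter is the \emph{position} in $F$ at which a greedy matching ends. Three stream symbols update all counters at once, and a fourth compares one counter with a threshold. A single output bit can then confirm $\Omega(\log n)$ bits about the past. We analyse this with the verification and separator argument of~\cite{PD06}. The entropy estimate is related to the vector sum lemma of~\cite{CJS13}.

For Theorem~\ref{thm:all} we keep the plan of~\cite{CJS15}, which is to force edit distance and LCS to agree with Hamming distance at selected arrivals, using a balance property of the random stream. In~\cite{CJS15} the stream is padded, and the bound loses the padding length as a factor. Our stream has a constant fraction of random symbols, and only the informative \emph{outputs} are rare. We recover each interval of input from a polylogarithmically longer interval of output, which costs only a factor of $\log\log n$. Intervals of unequal length appear in the high-degree trees of~\cite{PD06} and in the lop-sided method of~\cite{CJSbit}, where the earlier interval is the longer one. Surrounding symbols by constant-length guards is a familiar device~\cite{BK15}; see also the embeddings of Hamming distance into edit distance in~\cite{Bha25}.

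\paragraph{New upper bound}
We show that $O(k\log n)$ bits about the past determine the next $k$ LCS outputs, whatever symbols arrive. Symbols that leave the window are handled by a monotonicity property known from incremental string comparison~\cite{LMS98}. We refresh these summaries on the binary counter schedule used for edit distance in~\cite{CJS15}.

\subsection{Organisation}

Section~\ref{sec:setup} fixes notation. Section~\ref{sec:overall} derives Theorems~\ref{thm:large} and~\ref{thm:all} from four lemmas. Two of these concern hard distributions and are proved in Sections~\ref{sec:large} to~\ref{sec:ham}. The other two are encoding arguments and are proved in Section~\ref{sec:encoding}. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper} and is independent of the lower bounds.

\section{Basic setup for the lower bounds}\label{sec:setup}

\subsection{Basic notation}

Logarithms are binary and $n$ is sufficiently large. Strings are indexed from~1, and $X[i,j]$ is the substring from position $i$ to position $j$. The Hamming distance is written $\Ham$. Before the first arrival the stream holds $0^{2n}$, so $S(n)$ is always defined. The following inequality from~\cite{CJS15} lets us treat the two problems together.

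\begin{lem}\label{lem:squeeze}
At all times, $n-\LCS(F,S(n))\leq\min_k\Edit(F,S(k))\leq\Ham(F,S(n))$.
\end{lem}
\begin{proof}
For the upper bound take $k=n$. For the lower bound, the symbols left alone by an edit script form a common subsequence, so $\Edit(F,S(k))\geq\max(n,k)-\LCS(F,S(k))$. Also $\LCS(F,S(k))\leq\LCS(F,S(n))+\max(0,k-n)$.
\end{proof}

\subsection{Information transfer}

A \emph{hard distribution} is a distribution on $F$ and on a stream of $\Theta(n)$ arrivals. By fixing the coins of a randomised algorithm, it suffices to bound $\E[T]$, where $T$ is the total number of probes made by a deterministic algorithm that is correct on all inputs.

Let $A$ and $B$ be intervals of arrivals, with $B$ starting immediately after $A$. We use the following notation.
\begin{itemize}
\item $R(A)$ is the number of probes made during $A$.
\item $I(A,B)$, the \emph{information transfer}, is the number of cells probed during both $A$ and $B$.
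\item $Y_B$ lists, for each arrival in $B$, its output minus the previous output.
\end{itemize}
A \emph{link} is a pair of consecutive probes to the same cell. There are at most $T$ links, and $I(A,B)$ is the number of links that start in $A$ and end in $B$.

\section{Overall proofs of the lower bounds}\label{sec:overall}

In our first hard distribution the outputs in $B$ do not reveal the input in $A$. They confirm a claim about it.

\begin{defn}[\textbf{Verification}]\label{def:verify}
Fix $F$ and the stream before $A$. Let a random variable $c$ with finite range determine the symbols $S_A(c)$ and $S_B(c)$ arriving in $A$ and $B$. Let $Y(c',c)$ be the value of $Y_B$ when $S_A(c')$ is followed by $S_B(c)$. We say that $B$ \emph{verifies} a function $U(c)$ if, for all $c$ and $c'$,
\[
Y(c',c)=Y(c,c)\ \text{ and }\ Y(c,c')=Y(c',c')\quad\Longrightarrow\quad U(c)=U(c').
\]
\end{defn}

This distribution consists of disjoint \emph{phases}. A phase ends with $m$ consecutive \emph{rounds} of four arrivals each, where $m$ is a power of two. The stream is a function of independent random values, one for each round. Over the rounds of each phase we place a complete binary tree. For an internal node $v$, let $A_v$ and $B_v$ be the intervals under its left and right children, and let $\ell_v$ be the number of rounds in each.

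\begin{lem}\label{lem:large}
Let $q\geq n^\epsilon$. For both problems there is such a hard distribution, with a fixed $F$, with $m=n^{\Theta(1)}$ and with $\Theta(n/m)$ phases, that has the following property. Suppose $\ell_v\geq\sqrt m$ and the random values outside $A_v$ are fixed. Then the stream before $A_v$ is fixed, and $B_v$ verifies a function of the remaining values whose entropy is at least $\frac15\ell_v\log m$.
\end{lem}

The second hard distribution consists of $3N$ \emph{blocks} of equal length, numbered from~0. It has integer parameters $r$, $\beta$ and $K$, and scales $\ell_k=\ell_0\beta^k$ with $2\leq\ell_0<\ell_K\leq N$. For $k\in[K]$ and $N\leq a<2N$, let $A_{k,a}$ consist of the blocks in $[a,a+\ell_k)$, and let $B_{k,a}$ consist of the blocks in $[a+\ell_k,a+\ell_{k+1})$. Let $Z_{k,a}$ consist of $F$ and all stream symbols outside $A_{k,a}$.

\begin{lem}\label{lem:all}
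Let $2\leq q=2^\delta\leq n^{1/4}$. For both problems there is such a hard distribution, with $Nr=\Theta(n)$, $2\leq\beta=O(\log^5n)$ and $K=\Theta(\log n/\log\log n)$, in which for all $k$ and $a$,
\[
H(Y_{B_{k,a}}\mid Z_{k,a})\geq\tfrac12\,\delta r\ell_k.
\]
\end{lem}

The next two lemmas turn entropy into information transfer. They are versions of encodings from~\cite{PD06} and~\cite{CJS15}, respectively.

\begin{lem}\label{lem:enc-verify}
If $B$ verifies $U$, then
\[
H(U)=O\big(1+\E[R(A)+R(B)]+(w+\log n)\,\E[I(A,B)]\big).
\]
\end{lem}

\begin{lem}\label{lem:enc-count}
Let $Z$ consist of $F$ and all stream symbols outside $A$. For every power of two $\Lambda$,
\[
H(Y_B\mid Z)\leq1+(w+\log\Lambda+2)\,\E[I(A,B)]+\E[R(B)]/\Lambda.
\]
\end{lem}

\subsection{Obtaining the cell-probe lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $\ell_v\geq\sqrt m$. Combine Lemmas~\ref{lem:large} and~\ref{lem:enc-verify}, and average over the values outside $A_v$. This gives
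\[
\ell_v\log m=O\big(1+\E[R(A_v)+R(B_v)]+(w+\log n)\,\E[I(A_v,B_v)]\big).
\]
Sum over all such nodes in all phases. There are $\Omega(\log m)$ levels, and on each the values $\ell_v$ add up to $\Theta(n)$. So the left side totals $\Omega(n\log^2n)$.

On the right there are $O(n)$ nodes. A probe lies in $A_v\cup B_v$ for at most $\log m$ nodes. A link is counted at most once, at the lowest common ancestor of its ends. Hence $n\log^2n=O(n+(w+\log n)\E[T])$. Dividing by the length of the stream gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By using only part of the alphabet we may assume that $q=2^\delta\leq n^{1/4}$. This changes $\delta$ by at most a constant factor. Let $\Lambda$ be the least power of two with $\Lambda\geq K\beta$, so $\log\Lambda=O(\log\log n)$. Combine Lemmas~\ref{lem:all} and~\ref{lem:enc-count}, divide by $\ell_k$, and sum over $k$ and $a$:
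\begin{equation}\label{eq:sum}
\tfrac12\,\delta rNK\leq N+(w+\log\Lambda+2)\,\E\sum_{k,a}\frac{I(A_{k,a},B_{k,a})}{\ell_k}+\E\sum_{k,a}\frac{R(B_{k,a})}{\Lambda\ell_k}.
\end{equation}
For a given $k$, a probe lies in $B_{k,a}$ for at most $\beta\ell_k$ values of $a$. The last sum is therefore at most $K\beta T/\Lambda\leq T$.

Now take a link whose ends are $d$ blocks apart. It can be counted at scale $k$ only if $d<\ell_{k+1}$. It is then counted for at most $\min(d,\ell_k)$ values of $a$, because $A_{k,a}$ must contain its first end and not its second. Let $k_0$ be the least scale with $d<\ell_{k_0+1}$. The total weight of the link is at most
\[
1+\sum_{k>k_0}\frac d{\ell_k}\leq1+\sum_{i\geq0}\beta^{-i}\leq3.
\]
So the first sum in~\eqref{eq:sum} is at most $3T$. It follows that $\E[T]=\Omega(\delta nK/(w+\log\log n))$, as required.
\end{proof}

\section{A hard distribution for polynomial alphabets}\label{sec:large}

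In this section we prove Lemma~\ref{lem:large}.

\subsection{The hard distribution}

Let $m$ be the largest power of two with $m\leq n^{\min(\epsilon/3,\,1/6)}$. The construction depends on bits $g_j(i,c)$, for $1\leq i\leq j\leq m$ and $c\in[m]$, which we choose in Lemma~\ref{lem:sums}. Given values $c_1,\dots,c_m\in[m]$, define the $j$-th \emph{counter} by
\[
x_j=\sum_{i=1}^{j}g_j(i,c_i)\in\{0,\dots,j\}.
\]

The letters are $0,\star,\sa,\sbb,\#$, the \emph{updates} $\su_{i,c}$ for $1\leq i\leq m$ and $c\in[m]$, and the \emph{tests} $\st_{j,y}$ for $1\leq j\leq m$ and $0\leq y\leq j$. There are $O(m^2)$ letters, which is fewer than $q$.

Let $W_j$ list all updates $\su_{i,c}$ with $i\leq j$ in any order, where $\su_{i,c}$ is written twice if $g_j(i,c)=0$ and once if $g_j(i,c)=1$. Define the \emph{zones}
\[
P_j=\sbb\,(W_j\#)^{j-1}\,(W_j\#\,\st_{j,0})(W_j\#\,\st_{j,1})\cdots(W_j\#\,\st_{j,j}).
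\]
Thus $P_j$ has $2j$ copies of $\#$, and $\st_{j,y}$ directly follows copy number $j+y$. Let $P=P_mP_{m-1}\cdots P_1$, which has length $O(m^4)$. Form $P^\star$ by inserting $\star^{5m}$ before every letter of $P$ and at its end. Its length is $O(m^5)$, which is at most $n/2$. The fixed string is
\[
F=\sa^{\,n-|P^\star|}\,P^\star.
\]

The stream consists of $\lfloor n/(20m)\rfloor$ phases. A phase is $\sa^{5m}$ followed by a \emph{body} of length $5m$. The body is $\sbb^m$ followed by rounds $1,\dots,m$, and round $j$ is
\[
\su_{j,c_j}\ \su_{j,c_j}\ \#\ \st_{j,y_j}.
\]
There are at most $n/2$ arrivals in all. In the hard distribution the values $c_j$ are uniform and independent, over all rounds of all phases, and $y_j=x_j$.

\subsection{The outputs compare counters with thresholds}

The two lemmas of this subsection hold for arbitrary $c_j\in[m]$ and $y_j\in\{0,\dots,j\}$. The first shows that the run of $\sa$-symbols cancels the effect of earlier phases.

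\begin{lem}\label{lem:reset}
Suppose that the symbols received so far are $XV$, where $X$ ends just before the body of the current phase and $V$ is a prefix of that body. Let $\alpha$ be the number of $\sa$-symbols in $X$. Then the LCS output is $\alpha+\LCS(P,V)$, and the edit distance output is $n-\alpha-\LCS(P,V)$.
\end{lem}
\begin{proof}
The window $S(n)$ consists of zeros followed by $XV$. Zeros do not occur in $F$, and $\star$ does not occur in the stream. A common subsequence therefore has the form $\sa^iC$, where $C$ is a subsequence of $P$. If $C$ is empty, its length is at most $\alpha$. Otherwise, suppose the first letter of $C$ is matched $d\geq0$ phases before the current one. Then $i\leq\alpha-5md$, and at most $5md$ letters of $C$ are matched before $V$. Hence $\LCS(F,S(n))\leq\alpha+\LCS(P,V)$.

Next map the positions of $XV$ into those of $F$, injectively and in order. Send $X$ to the first $|X|$ positions, all of which hold $\sa$. Send an LCS of $V$ and $P$ to its partners in $P^\star$. Send the other letters of $V$ to $\star$-symbols, which is possible since $|V|\leq5m$. Delete the unused positions of $F$ and substitute at the mismatches. This turns $F$ into $XV$ with $n-\alpha-\LCS(P,V)$ operations. By Lemma~\ref{lem:squeeze}, both bounds are equalities.
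\end{proof}

\begin{lem}\label{lem:test}
When the test of round $j$ arrives, the output of either problem changes if and only if $x_j\leq y_j$.
\end{lem}
\begin{proof}
Let $V$ be the current body just before that test, and let
\[
V'=\su_{1,c_1}\su_{1,c_1}\#\cdots\su_{j,c_j}\su_{j,c_j}\#.
\]
Match $V'$ greedily from the left into $P_j$. The triple $\su_{i,c_i}\su_{i,c_i}\#$ uses $1+g_j(i,c_i)$ copies of $W_j\#$. The matching therefore ends at copy number $j+x_j\leq2j$ of $\#$. So $V'$ is a subsequence of $P_j$, and $V'\st_{j,y_j}$ is one exactly when $x_j\leq y_j$. Prepending the $\sbb$-symbols of $P_m,\dots,P_j$ gives $\LCS(P,V)\geq m+2j+1$. If $x_j\leq y_j$, it also gives $\LCS(P,V\st_{j,y_j})\geq m+2j+2$.

Conversely, let $C$ be a common subsequence of $P$ and $V\st_{j,y_j}$ with $|C|\geq m+2j+2$. Tests of different rounds occur in opposite orders in the two strings, so $C$ contains at most one test. All $\sbb$-symbols of $C$ come first. Let their number be $m-h+1$, where $1\leq h\leq m+1$.

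If $h>j$, then $|C|\leq(m-j)+3j+1$, which is too small. So $h\leq j$, and the rest of $C$ is matched within $P_h\cdots P_1$. These zones contain updates of rounds $1,\dots,h$ only. Counting $\sbb$-symbols, updates, $\#$-symbols and tests gives
\[
|C|\leq(m-h+1)+2h+j+1=m+h+j+2.
\]
Hence $h=j$, and $C$ contains all of $V'$ and one test. The letter $\su_{j,c_j}$ must then be matched in $P_j$. A test of an earlier round precedes this letter in the stream but follows $P_j$ in $P$, so it cannot be used. The test in $C$ is thus $\st_{j,y_j}$, and $V'\st_{j,y_j}$ is a subsequence of $P_j$. This means that $x_j\leq y_j$.

We conclude that $\LCS(P,V)=m+2j+1$, and that the test raises this value exactly when $x_j\leq y_j$. Lemma~\ref{lem:reset} completes the proof.
\end{proof}

\subsection{The counters have high entropy}

For a node $v$ of the tree over $m$ rounds and $c=(c_i)_{i\in A_v}$, define
\[
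U_v(c)=\Big(\sum_{i\in A_v}g_j(i,c_i)\Big)_{j\in B_v}.
\]

\begin{lem}\label{lem:sums}
The bits $g_j(i,c)$ can be chosen so that $H(U_v)\geq\frac15\ell_v\log m$ whenever $\ell_v\geq\sqrt m$.
\end{lem}
\begin{proof}
Choose the bits independently and uniformly, and write $\ell=\ell_v$. Suppose $c$ and $c'$ differ in $d\geq1$ positions. A given coordinate of $U_v(c)-U_v(c')$ is the difference of two independent sums of $d$ fair bits. It is zero with probability $\binom{2d}d4^{-d}\leq d^{-1/2}$, independently for the $\ell$ coordinates.

For independent uniform $c$ and $c'$, we have $d\leq\ell/2$ with probability at most $2^\ell m^{-\ell/2}$. So the collision probability of $U_v$, averaged over the bits, is at most
\[
2^\ell m^{-\ell/2}+(\ell/2)^{-\ell/2}\leq2(4/\ell)^{\ell/2}.
\]
There are fewer than $m$ internal nodes. By Markov's inequality and a union bound, some choice of the bits makes the collision probability at most $2m(4/\ell)^{\ell/2}$ at every node under consideration. Entropy is at least minus the logarithm of the collision probability. Hence $H(U_v)\geq\frac\ell2\log\frac\ell4-\log(2m)$. This is at least $\frac15\ell\log m$ for $\ell\geq\sqrt m$ and large~$m$.
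\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Round $j$ depends only on $c_1,\dots,c_j$. Fixing the values outside $A_v$ therefore fixes the stream before $A_v$. It remains to show that $B_v$ verifies $U_v$.

Suppose $U_v(c)\neq U_v(c')$. After exchanging $c$ and $c'$ if necessary, $U_v(c')$ exceeds $U_v(c)$ in some coordinate $j\in B_v$. In the stream $S_A(c)S_B(c)$, counter $j$ equals its threshold. In the stream $S_A(c')S_B(c)$, the threshold is the same and the counter is larger. By Lemma~\ref{lem:test}, $Y(c',c)\neq Y(c,c)$.
\end{proof}

\section{A hard distribution for every alphabet}\label{sec:all}

This section and the next prove Lemma~\ref{lem:all}.

\subsection{The hard distribution}

Set
\[
r=\lceil\log^4n\rceil,\qquad\rho=2r+3,\qquad C=r(32\delta+1),\qquad\beta=2C+2,\qquad\ell_k=q\beta^k.
\]
Let $K$ be the largest integer with $\ell_K\leq\sqrt n$. Write $n=29(N\rho+n_1)+n_0$, where $n_1\in[\rho]$ and $n_0\in[29]$. These parameters have the sizes claimed in Lemma~\ref{lem:all}.

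We first define strings whose positions we call \emph{slots}. We then expand every slot $x\in[q]$ to the 29 symbols
\[
G(x)=0^{14}\,x\,1^{14}.
\]
The map $G$ is applied to strings slot by slot.

\paragraph{The stream}
For $b\in[3N]$ and each \emph{track} $j\in\{1,\dots,r\}$, choose $z_{b,j}\in[q]$ independently and uniformly. Define
\[
\sigma_b=1\,1\,0\ z_{b,1}\,0\ z_{b,2}\,0\cdots z_{b,r}\,0,
\]
which has $\rho$ slots. Block $b$ of the stream is $G(\sigma_b)$. In $\sigma_0\sigma_1\cdots$, any two adjacent slots include a zero unless they are the first two slots of some $\sigma_b$.

\paragraph{The fixed string}
Let $f=f_{N-1}\cdots f_1f_0\,0^{n_1}$, where each $f_i$ has $\rho$ slots. We call $i$ an \emph{offset}. If $i$ is not \emph{active}, then $f_i=0^\rho$. An active offset has a track $j_i$ and a letter $\gamma_i\in[q]$. In that case $f_i$ begins with $11$, has $\gamma_i$ in the slot of track $j_i$, and is zero elsewhere.

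The active offsets come in \emph{clusters}. For every $k\in[K]$ and $p\in\{1,\dots,C\}$, one cluster of scale $k$ starts at offset $2p\ell_k$. At each scale, assign $32\delta+1$ of the clusters to each track. All offsets in a cluster use its track.
\begin{itemize}
\item One of these is \emph{plain}. It has a single offset, with letter~1.
\item The other $32\delta$ are \emph{random}. Each has $q/2$ consecutive offsets, with letters chosen independently and uniformly from $[q]$, and independently of the stream.
\end{itemize}
The clusters of scale $k$ lie in $[2\ell_k,\ell_{k+1})$. Each is at distance more than $\ell_k$ from every other cluster of any scale. No offset in $[\ell_k,2\ell_k)$ is active.

Finally, $F$ is the last $n_0$ symbols of $G(0)$ followed by $G(f)$. It has length $n$.

\paragraph{Checkpoints}
For $N\leq t\leq3N-2$, let $s_t$ be $\sigma_{t-N+1}\cdots\sigma_t$ followed by the first $n_1$ slots of $\sigma_{t+1}$. \emph{Checkpoint} $t$ is the arrival of the last symbol of $G(s_t)$. It falls in block $t$ or $t+1$. Since $\sigma_{t-N}$ ends in a zero, the window $S(n)$ then consists of the last $n_0$ symbols of $G(0)$ followed by $G(s_t)$. In particular $\Ham(F,S(n))=\Ham(f,s_t)$, and $f_i$ faces $\sigma_{t-i}$.

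Let $\phi(x,y)=\mathbf 1[y=x]-\mathbf 1[y=0]$, so that
\begin{equation}\label{eq:phi}
\mathbf 1[x\neq y]=\mathbf 1[y\neq0]-\phi(x,y)\qquad\text{and}\qquad\phi(0,y)=0.
\end{equation}
For an active offset $i$ and any integer $t$ with $t-i\in[3N]$, put $\psi_i(t)=\phi(\gamma_i,z_{t-i,j_i})$. For other offsets put $\psi_i(t)=0$. Writing $\nz$ for the number of non-zero slots, we have
\begin{equation}\label{eq:ham}
\Ham(f,s_t)=\nz(s_t)-\sum_{i\text{ active}}\big(2+\psi_i(t)\big).
\end{equation}
The following lemma is proved in Section~\ref{sec:ham}.

\begin{lem}\label{lem:agree}
With probability at least $99/100$, at every checkpoint $t$ the edit distance output is $\Ham(f,s_t)$ and the LCS output is $n-\Ham(f,s_t)$.
\end{lem}

\subsection{Recovering the stream from the outputs}

\begin{proof}[Proof of Lemma~\ref{lem:all}]
Fix $k$ and $a$, drop them as subscripts, and write $\ell=\ell_k$. We describe a decoder that is given $Y_B$ and $Z$ and guesses $z_{b,j}$, for a block $b\in A$ and a track $j$. Assume for now that the event of Lemma~\ref{lem:agree} holds.

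Let $t_0=a+2\ell-1$. Every checkpoint $t$ with $t_0\leq t\leq a+\beta\ell-2$ falls in $B$, so $Y_B$ determines $\Ham(f,s_t)-\Ham(f,s_{t_0})$. At such a checkpoint all of $A$ lies in the window, and its blocks face the $\ell$ offsets
\[
O_t=[t-a-\ell+1,\ t-a].
\]
The interval $O_{t_0}=[\ell,2\ell)$ has no active offset. The blocks of $A$ contribute equally to $\nz(s_t)$ and $\nz(s_{t_0})$, and all other blocks are known. By~\eqref{eq:ham}, the decoder can compute $\sum_{i\in O_t}\psi_i(t)$.

Let $\Gamma$ be a cluster of scale $k$, let $i\in\Gamma$ and $b\in A$, and take $t=b+i$. Then $t_0<t\leq a+\beta\ell-2$. The interval $O_t$ contains $i$, so it meets no cluster other than $\Gamma$. The offsets in $\Gamma\setminus O_t$ face known blocks. The decoder therefore knows
\begin{equation}\label{eq:cluster}
\sum_{i'\in\Gamma}\psi_{i'}(b+i).
\end{equation}

For the plain cluster of track $j$, this value is $\phi(1,z_{b,j})$, which is $-1$ exactly when $z_{b,j}=0$. So the decoder learns the positions of all zeros. For a random cluster of track $j$, it can then remove the zero terms from~\eqref{eq:cluster} and obtain the number of $i'\in\Gamma$ with $\gamma_{i'}=z_{b+i-i',j}$. If this number is zero, the decoder rules out $\gamma_i$ as the value of $z_{b,j}$, as one would in a Bloom filter~\cite{Bloom70}. It does this for all offsets of all random clusters of this scale and track, and guesses any value that is left. The true value is never ruled out.

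We now bound the probability that this procedure fails when it is run on the true Hamming distances. Fix the stream, a value $c\neq z_{b,j}$ and a random cluster $\Gamma$ of track $j$. For $i\in\Gamma$, consider the event
\[
\gamma_i=c\qquad\text{and}\qquad\gamma_{i'}\notin\{c,\ z_{b+i-i',j}\}\ \text{ for all }i'\in\Gamma\setminus\{i\}.
\]
Each of these $q/2$ events rules out $c$, and they are disjoint. Each has probability at least $q^{-1}(1-2/q)^{q/2-1}\geq1/(3q)$, where the power is an empty product if $q=2$. So $\Gamma$ rules out $c$ with probability at least $1/6$. The clusters are independent, so some wrong value survives with probability at most $q(5/6)^{32\delta}\leq2^{-7\delta}$.

Adding the failure probability of Lemma~\ref{lem:agree}, the guess is wrong with probability less than $1/50$. By Fano's inequality, $H(z_{b,j}\mid Y_B,Z)\leq0.15+\delta/50\leq\delta/2$. The $r\ell$ values $z_{b,j}$ in $A$ have joint entropy $\delta r\ell$ given $Z$. Their mutual information with $Y_B$ given $Z$ is therefore at least $\delta r\ell/2$, and so is $H(Y_B\mid Z)$.
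\end{proof}

\section{The relationship between LCS and Hamming distance}\label{sec:ham}

We now prove Lemma~\ref{lem:agree}. An \emph{alignment} $\mu$ of two slot strings $f$ and $s$ of equal length is a sequence of pairs $(p,p')$ of positions, strictly increasing in both coordinates. Let $\mis(\mu)$ be the number of its pairs with $f[p]\neq s[p']$. Let $u(\mu)$ be the number of slots of $f$ that it leaves unpaired. The same number of slots of $s$ are unpaired. We first show that the guards make unpaired slots expensive.

\begin{lem}\label{lem:guards}
For any $f,s\in[q]^M$ there is an alignment $\mu$ with
\[
29M-\LCS(G(f),G(s))\geq\mis(\mu)+7u(\mu).
\]
\end{lem}
\begin{proof}
Choose cut points $0=y_0\leq\dots\leq y_M=29M$ such that the pieces $X_p=G(s)[y_{p-1}+1,y_p]$ satisfy $\LCS(G(f),G(s))=\sum_p\LCS(G(f[p]),X_p)$. Call $29-\LCS(G(f[p]),X_p)\geq0$ the \emph{loss} at $p$. Let $k_p$ be the integer with $|y_p-29k_p|\leq14$. Then $0=k_0\leq\dots\leq k_M=M$.

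If $k_p=k_{p-1}$, then $X_p$ is a substring of $1^{14}0^{14}$. In $G(f[p])$ no 1 precedes a 0, so a common subsequence uses only one letter. The loss is at least~15.

If $k_p=k_{p-1}+1$, then $X_p$ is a substring of $1^{14}\,0^{14}\,s[k_p]\,1^{14}\,0^{14}$. In this string, only $s[k_p]$ lies after the first 14 zeros and before the last 14 ones. So the loss is at least~1 unless $f[p]=s[k_p]$.

Let $\mu$ consist of the pairs $(p,k_p)$ from the second case. The increments $k_p-k_{p-1}$ have average~1. Hence there are at least as many zero increments as increments larger than~1, and the first case occurs at least $u(\mu)/2$ times. Adding up the losses proves the lemma.
\end{proof}

Call the input \emph{balanced} if $|\sum_{i\in J}\psi_i(t)|\leq r$ for every interval $J$ of offsets and every integer $t$ such that $t-i\in[3N]$ for all $i\in J$.

\begin{lem}\label{lem:balanced}
The input is balanced with probability at least $99/100$.
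\end{lem}
\begin{proof}
Fix $F$, $J$ and $t$. The terms $\psi_i(t)$ depend on different blocks, so they are independent. Each lies in $[-1,1]$ and has mean zero and variance at most $2/q$. There are at most $KCq/2$ active offsets, so the total variance is at most $KC=O(r\log^2n)$. By Bernstein's inequality, the sum exceeds $r$ in absolute value with probability at most
\[
2\exp\left(-\frac{r^2}{2KC+2r/3}\right)=\exp(-\Omega(\log^2n)).
\]
There are $O(n^3)$ choices of $J$ and $t$, and a union bound finishes the proof.
\end{proof}

On a balanced input no alignment beats the identity. A shift by part of a block misplaces the leading $11$, and a shift by whole blocks costs more than it can gain.

\begin{lem}\label{lem:rigid}
If the input is balanced, then for every checkpoint $t$, every alignment $\mu$ of $f$ and $s_t$ satisfies $\mis(\mu)+7u(\mu)\geq\Ham(f,s_t)$.
\end{lem}
\begin{proof}
Write $u=u(\mu)$. For an active offset $i$, let $v_i$ be the sum of $\phi(f[p],s_t[p'])$ over the pairs of $\mu$ with $p$ in $f_i$. By~\eqref{eq:phi},
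\[
\mis(\mu)\geq\nz(s_t)-u-\sum_{i\text{ active}}v_i.
\]
In view of~\eqref{eq:ham}, it suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{i\text{ active}}v_i\leq\sum_{i\text{ active}}\big(2+\psi_i(t)\big)+6u.
\end{equation}
We sort the active offsets into three kinds.
\begin{itemize}
\item Offset $i$ is \emph{broken} if $f_i$ is not paired with $\rho$ consecutive slots of $s_t$. As $f_i$ has at most three non-zero slots, $v_i\leq3$. Either $f_i$ contains an unpaired slot, or an unpaired slot of $s_t$ lies between its first and last partners. No unpaired slot serves two offsets, so at most $2u$ offsets are broken.
\item Offset $i$ is \emph{skew} if $f_i$ is paired with $\rho$ consecutive slots that do not start at the beginning of any $\sigma_b$. One of its two leading ones then faces a zero and contributes $-1$. Hence $v_i\leq1$.
\item Otherwise $f_i$ is paired with $\sigma_{t+d-i}$ for some integer $d$. We call $i$ \emph{straight} with \emph{shift} $d$. Here $v_i=2+\psi_i(t+d)$.
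\end{itemize}

List the straight offsets in order, and split the list into maximal runs of equal shift. Consider the displacements $p'-p$ along $\mu$, with a zero added at each end. This sequence has total variation at most $2u$, since each unit of change needs an unpaired slot. On a straight offset with shift $d$ the displacement is $\rho d$. So at most $2u/\rho$ runs have non-zero shift.

For each such run, take the smallest interval of offsets that contains it. These intervals are disjoint. Let $d_i$ be the shift of the run whose interval contains $i$, and let $d_i=0$ if there is none. The value $\psi_i(t+d_i)$ is defined at both ends of each interval, and hence throughout it. For every active $i$,
\[
v_i\leq2+\psi_i(t+d_i)+2\cdot\mathbf 1[i\text{ is broken}].
\]
This is an equality for straight offsets. For the other two kinds it follows from $\psi_i\geq-1$.

By balance, replacing $\psi_i(t+d_i)$ with $\psi_i(t)$ changes the sum over each interval by at most $2r$. The left side of~\eqref{eq:goal} therefore exceeds the sum on its right by at most $2r\cdot2u/\rho+2\cdot2u\leq6u$.
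\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:agree}]
By Lemma~\ref{lem:balanced} it suffices to consider a balanced input. At checkpoint $t$, the strings $F$ and $S(n)$ have a common prefix of length $n_0$. Removing it lowers their LCS by exactly $n_0$ and leaves $G(f)$ and $G(s_t)$. Lemmas~\ref{lem:guards} and~\ref{lem:rigid} then give $n-\LCS(F,S(n))\geq\Ham(f,s_t)=\Ham(F,S(n))$. So both inequalities of Lemma~\ref{lem:squeeze} are equalities.
\end{proof}

\section{Lower bounds for the information transfer}\label{sec:encoding}

Both proofs in this section use the fact that entropy is at most the expected length of a prefix-free encoding.

\begin{proof}[Proof of Lemma~\ref{lem:enc-verify}]
Let $\mathcal A(c)$ and $\mathcal B(c)$ be the sets of cells probed during $A$ and $B$ on the stream given by $c$. Let $\mathcal I(c)$ be their intersection. Say that a set $Q$ of cells \emph{separates} $c$ if it contains $\mathcal A(c)\setminus\mathcal B(c)$ and is disjoint from $\mathcal B(c)\setminus\mathcal A(c)$.

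Draw independent uniformly random sets of cells $Q_1,Q_2,\dots$, and let $J(c)$ be the index of the first one that separates $c$. For fixed $c$ this index is geometric, with mean at most $2^{R(A)+R(B)}$. By Jensen's inequality and averaging, we can fix the sets so that $\E[\log J(c)]\leq\E[R(A)+R(B)]$.

The encoding of $c$ consists of $J(c)$ and the list of cells in $\mathcal I(c)$, each with its address and its contents at the end of $A$. It can be written in prefix-free form with $O(1+\log J(c)+(w+\log n)I(A,B))$ bits. We show that it determines $U(c)$.

Suppose $c$ and $c'$ have the same encoding, with separator $Q$ and intersection $\mathcal I$. Compare the memory after $S_A(c)$ with the memory after $S_A(c')$. They agree on $\mathcal I$. A cell of $\mathcal B(c)\setminus\mathcal I$ lies outside $Q\cup\mathcal I$, a set that contains both $\mathcal A(c)$ and $\mathcal A(c')$. Neither run has touched this cell during $A$, so the memories agree on it too.

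The two memories thus agree on all of $\mathcal B(c)$, and the algorithm processes $S_B(c)$ identically from either one. As it is correct on every stream, $Y(c',c)=Y(c,c)$. By symmetry $Y(c,c')=Y(c',c')$. Definition~\ref{def:verify} now gives $U(c)=U(c')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:enc-count}]
Number the probes made during $B$. Mark the first probe to each cell that was also probed during $A$. For each marked probe in turn, let $d$ be its distance from the previous marked probe, or from the start of $B$. Write a 1, then $\lfloor d/\Lambda\rfloor$ in unary using $\lfloor d/\Lambda\rfloor+1$ bits, then $d\bmod\Lambda$ using $\log\Lambda$ bits, and then the contents of the cell at the end of $A$. Finish the list with a 0. The distances add up to at most $R(B)$, so the length is at most
\[
1+(w+\log\Lambda+2)\,I(A,B)+R(B)/\Lambda.
\]

Given $Z$, the decoder runs the algorithm up to the start of $A$, skips $A$, and simulates $B$ while counting probes. At a marked probe it first sets the cell to the recorded contents. Any other probe is to a cell that was untouched during $A$, or that the decoder has already brought up to date. The simulation is therefore exact and yields $Y_B$.
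\end{proof}

\section{A cell-probe algorithm for the LCS problem}\label{sec:upper}

We now prove Theorem~\ref{thm:upper}. We treat edit distance alongside LCS. This reproves the upper bound of~\cite{CJS15} and makes our tight bounds self-contained. Recall that the stream initially holds $0^{2n}$.

\subsection{Short summaries of the past}

\begin{defn}[\textbf{$k$-class}]
Two streams are \emph{$k$-equivalent} if, for every string $V$ with $0\leq|V|\leq k$, they give the same output after $V$ is appended. The \emph{$k$-class} of a stream is its equivalence class.
\end{defn}

The $k$-class determines the current output and the $k'$-class for every $k'\leq k$. The $2k$-class, together with the next $k$ symbols, determines the $k$-class after those symbols. Finally, every class is determined by the last $2n$ symbols of the stream. For edit distance this holds because a longer suffix is further from $F$ than the empty suffix is.

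\begin{lem}\label{lem:classes}
For both problems, every $F$ and every $1\leq k\leq n$, the number of $k$-classes is $2^{O(k\log n)}$.
\end{lem}
\begin{proof}
We give $O(k)$ numbers of $O(\log n)$ bits each that determine the class.

\emph{LCS.} Let $X=S(n)$. For $0\leq i\leq k$ define
\[
L_i(j)=\LCS(F[1,j],X[i+1,n]),\qquad D_i=\{j\geq1:L_i(j)>L_i(j-1)\}.
\]
Then $L_i(j)$ is the number of elements of $D_i$ that are at most $j$.

We claim that $D_{i+1}\subseteq D_i$. In the usual planar grid graph for LCS, $L_i(j)$ is the weight of a heaviest path from $(0,i)$ to $(j,n)$. A path from $(0,i)$ to $(j-1,n)$ must share a vertex with a path from $(0,i+1)$ to $(j,n)$. Exchanging the tails of two such heaviest paths gives
\[
L_i(j)+L_{i+1}(j-1)\geq L_i(j-1)+L_{i+1}(j),
\]
which proves the claim. Dropping one symbol lowers an LCS by at most one, so $|D_i\setminus D_{i+1}|\leq1$.

Record $|D_0|$, the $2k$ largest elements of $D_0$, and the sets $D_i\setminus D_{i+1}$ for $i<k$. From this record we can find, for every $i\leq k$, both $|D_i|=L_i(n)$ and the $k$ largest elements of $D_i$. (If a set has too few elements, we take all of them.) So we know every $j$ with $L_i(j)>L_i(n)-k$, together with the value $L_i(j)$. After a string $V$ of length $i\leq k$ is appended, the output is
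\[
\max_{0\leq j\leq n}\big(L_i(j)+\LCS(F[j+1,n],V)\big).
\]
A term with $L_i(j)\leq L_i(n)-k$ is no larger than the term $j=n$. The record therefore determines the output.

\emph{Edit distance.} Let $L(j)=j-\min_h\Edit(F[1,j],S(h))$, which is non-decreasing in $j$. After $V$ is appended, the suffixes that lie within $V$ give a value that does not depend on the past. The other suffixes give
\[
\min_{0\leq j\leq n}\big(j-L(j)+\Edit(F[j+1,n],V)\big).
\]
For $|V|\leq k$, term $j$ is at least $n-L(j)-k$, and term $n$ is at most $n-L(n)+k$. So only those $j$ with $L(j)\geq L(n)-2k$ matter. It suffices to record $L(n)$ and, for each $0\leq d\leq2k$, the least $j$ with $L(j)\geq L(n)-d$.
\end{proof}

\subsection{The algorithm and its analysis}

Let $h=\lfloor\log n\rfloor$. The memory holds the number of arrivals modulo $2^{h+2}$, a packed circular buffer of the last $2^{h+2}>2n$ symbols, and registers $M_0,\dots,M_h$ stored next to each other. Register $M_i$ holds a $2^i$-class, which takes $O(2^i\log n)$ bits by Lemma~\ref{lem:classes}. We give the classes of the initial stream the number zero, so the memory starts as all zeros. Algorithm~\ref{alg:main} handles an arrival.

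\begin{algorithm}[ht]
\caption{Online LCS or edit distance with $O(1+(\log^2n)/w)$ amortised probes}\label{alg:main}
\smallskip
On arrival number $t\geq1$:
\begin{enumerate}
\item Update the counter and the buffer. Let $j\leq h$ be maximal such that $2^j$ divides $t$.
\item If $j<h$, read $M_{j+1}$ and the last $2^j$ symbols. If $j=h$, read the last $2n$ symbols.
\item Compute the current $2^j$-class. For every $i\leq j$, write the current $2^i$-class to $M_i$.
\item Report the output determined by this class.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The invariant is that $M_i$ holds the $2^i$-class of the stream as it was at the latest time divisible by $2^i$. It holds at time zero. If $j<h$, the latest multiple of $2^{j+1}$ is $t-2^j$. So $M_{j+1}$ and the last $2^j$ symbols determine the current $2^j$-class. If $j=h$, the last $2n$ symbols determine it. In both cases Step~3 restores the invariant, and the output is correct.

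An arrival accesses $O(2^j\log n)$ bits in $O(1)$ contiguous ranges. It therefore makes $O(1+2^j(\log n)/w)$ probes. Among the first $t$ arrivals, at most $t/2^j$ have a given value of $j$. The total number of probes is
\[
O\Big(t+\sum_{j=0}^{h}\frac t{2^j}\cdot\frac{2^j\log n}w\Big)=O\Big(t+\frac{t\log^2n}w\Big).\qedhere
\]
\end{proof}

\end{document}
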